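\documentclass[pra,twocolumn,longbibliography]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,microtype}
\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Counting statistics and single-setting tomography of the local Chern marker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local Chern marker sums over triangles of all sizes, of which superlattice tomography reaches only the smallest. We show that for two-component fermions a single measurement setting gives the whole sum. The spin is counted along a skyrmion texture, and the third moment of the count is the locally averaged marker. For every singlet state with exponentially decaying spin correlations, including interacting and mixed states, we prove that the count approaches a difference of two Poisson variables shifted by an integer. For a band insulator this integer is the Chern number, and the statistics fix it exactly at finite radius and finite temperature. In the Harper-Hofstadter-Hatsugai model with a small gap $\Delta$, $O(\ln^3\Delta^{-1})$ ground-state shots suffice, and the product of shots and probed area is optimal up to logarithms.
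\end{abstract}
\maketitle

\section{Introduction}
The Chern number of a band fixes its Hall conductance \cite{TKNN}. Without translational symmetry it can be expressed through Kitaev's real-space formula \cite{Kitaev}, the Bott index \cite{HL}, or the local Chern marker of Bianco and Resta \cite{BR}. Extensions of the marker to interacting systems use Green's functions \cite{Markov} or the single-particle density matrix \cite{Hannukainen}. These expressions are nonlinear in coherences between distant sites, which makes them hard to measure.

Cold atom experiments have accessed band topology through drifts \cite{Aidelsburger}, momentum-space tomography \cite{Flaschner}, and densities at different fluxes \cite{Leonard}. For the marker itself, Irsigler, Zheng, and Hofstetter \cite{IZH} proposed measuring eight short-range coherences with superlattice quenches. In the Harper-Hofstadter-Hatsugai (HHH) model these give $0.87$ of the quantized value deep in the topological phase and $0.4$ at the transition. Higher orders require distant coherences \cite{Ardila}, and the interacting case was left open. Palm \textit{et al.} \cite{Palm} later obtained a local Hall response from static currents, using the Hamiltonian and an ansatz for the current correlator. Other proposals use randomized measurements \cite{Cian} or phase-space correlations \cite{Yang}. A power law in snapshot probabilities has been predicted to give the magnitude of the Chern number \cite{Wan}.

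Here we study one observable: the population imbalance $M$ of two components after an on-site rotation with a skyrmion profile. It contains all orders of the marker, including the sign, and requires no knowledge of the Hamiltonian. Our main result is its limiting distribution,
\begin{equation}
M\ \simeq\ \mathrm{Poi}\Big(\frac{a+\nu}{2}\Big)-\mathrm{Poi}\Big(\frac{a-\nu}{2}\Big)-\nu .
\label{law}
\end{equation}
The two Poisson variables are independent, $\nu$ is an integer, and the variance $a$ stays bounded as the system and the texture grow. The third moment of Eq.~\eqref{law} is $\nu$, so the number of shots needed does not depend on either size.

Several ingredients are known. Spin chirality measures the phase of a loop of coherences \cite{WWZ}, and Haldane and Arovas related three-spin correlations to the spin Chern number of gapped magnets \cite{HA}. For free fermions, a gradient expansion of the overlap with a locally rotated state gives a Wess-Zumino-Witten action \cite{Wan,WQS}. The way an integer arises below parallels Witten's argument for its level \cite{Witten}. What we add is the observable $M$, its distribution with error bounds and beyond free fermions, and upper and lower bounds on the cost of the measurement.

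Section~II relates the marker to $M$, and Sec.~III collects properties of the HHH model. Sections~IV and V derive the statistics for free and for interacting fermions. Section~VI treats traps and interfaces. Section~VII gives the tomography scheme, its cost, and an exact variant for a single component. We conclude in Sec.~VIII.

\section{Local Chern marker}
Let $P$ project onto the occupied states on a square lattice, and let $\rho(\br,\bs)=\langle\bs|P|\br\rangle$. The marker is \cite{BR,IZH}
\begin{equation}
C(\br)=4\pi\,\mathrm{Im}\sum_{\bs,\bt}\rho(\br,\bs)\,x_{\bs}\,\rho(\bs,\bt)\,y_{\bt}\,\rho(\bt,\br).
\label{LCM}
\end{equation}
In a periodic insulator its average over a unit cell is the Chern number $C$. The quantity $T=\mathrm{Im}[\rho(\br,\bs)\rho(\bs,\bt)\rho(\bt,\br)]$ is antisymmetric in the three sites, and its sum over any one of them vanishes because $P^2=P$. Hence $C(\br)=2\pi\sum_{\bs,\bt}T\,(\bs-\br)\times(\bt-\br)$.

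Now fill the same orbitals with two components, such as two hyperfine states or two layers, and let $\bS_{\br}=\frac12c^\dagger_{\br}\bm\sigma c_{\br}$. We also write $P$ for $P\otimes1$. For Hermitian one-body operators with disjoint supports, Wick's theorem gives the connected correlator
\begin{equation}
\av{\hat A_1\hat A_2\hat A_3}_c=2\,\mathrm{Re}\Tr(PA_1PA_2PA_3).
\label{wick}
\end{equation}
With $\Tr(\sigma^x\sigma^y\sigma^z)=2i$ we find $\tau(\br,\bs,\bt)\equiv\av{S^x_{\br}S^y_{\bs}S^z_{\bt}}=T/2$ for distinct sites. Therefore
\begin{equation}
C(\br)=4\pi\sum_{\bs,\bt}\tau(\br,\bs,\bt)\,(\bs-\br)\times(\bt-\br).
\label{spinLCM}
\end{equation}
This agrees with Eq.~\eqref{LCM} and is linear in the many-body state. We use it as the definition of the marker in the presence of interactions.

We next define the observable. Fix a smooth map $\bn_0$ from the plane to the unit sphere that has degree one and equals a constant $\bn_\infty$ outside the unit disc. Put $\bn_{\br}=\bn_0(\br/L)$. This texture varies only in the disc $D$ of radius $L$, and
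\begin{equation}
|\bn_{\br}-\bn_{\bs}|\le\gamma|\br-\bs|/L .
\end{equation}
A radial skyrmion whose polar angle rises almost linearly from $0$ to $\pi$ achieves $\gamma=3.2$. The density $q=\bn\cdot(\partial_x\bn\times\partial_y\bn)/4\pi$ integrates to one. We set
\begin{equation}
M=\sum_{\br}m_{\br},\qquad m_{\br}=\bn_{\br}\cdot\bS_{\br},
\end{equation}
and write $a=\av{M^2}$, $\kappa=\av{M^3}$, and $Z(\theta)=\av{e^{i\theta M}}$.

We consider pure or mixed states on a finite patch or a large torus with the following two properties.

(S) The total spin is zero.

(C) Let $A$ be built from the spins in a set $X$ inside the disc $2D$ of radius $2L$, and $B$ from spins at distance at least $d$ from $X$. Then
\begin{equation}
|\av{AB}-\av{A}\av{B}|\le K|X|\,\|A\|\,\|B\|\,e^{-d/\xi}.
\end{equation}

Both hold for a unique gapped ground state of a bounded, finite-range, spin-rotation invariant Hamiltonian. Property (C) is then the exponential clustering theorem \cite{HK,NS}, in the form of Ref.~\cite{NS} whose prefactor involves only one support. Its proof applies equally to even fermionic operators. Whenever (S) and (C) are assumed, the constants in $O(\cdot)$ depend only on $K$, $\xi$, and $\bn_0$.

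By (S), $\av{\bS_{\br}}=0$ and
\begin{equation}
\av{S^i_{\br}S^j_{\bs}}=g(\br,\bs)\delta_{ij},\quad
\av{S^i_{\br}S^j_{\bs}S^k_{\bt}}=\tau(\br,\bs,\bt)\epsilon_{ijk},
\label{tensors}
\end{equation}
with $\sum_{\bs}g(\br,\bs)=0$. For fixed $\br$, put $\bd_{\bs}=\bn_{\bs}-\bn_{\br}$. Then
\begin{equation}
\begin{split}
\av{m_{\br}M}&=\sum_{\bs}g(\br,\bs)\,\bn_{\br}\cdot\bd_{\bs},\\
\av{m_{\br}M^2}&=\sum_{\bs,\bt}\tau(\br,\bs,\bt)\,\bn_{\br}\cdot(\bd_{\bs}\times\bd_{\bt}).
\end{split}
\label{moments}
\end{equation}
A nonzero term has at least one site in $D$ in the first line, and at least two in the second. Taking $K\ge1$, (C) gives
\begin{equation}
|g|\le Ke^{-d/\xi},\qquad|\tau|\le Ke^{-d/2\xi},
\label{decay}
\end{equation}
where $d$ is the diameter of the set of sites and at most one site lies outside $2D$. For $\tau$, note that one corner of a triangle is at least $d/2$ from both others. Either this corner or the remaining pair can serve as $X$.

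Since $\bn_{\br}\cdot\bd_{\bs}=-|\bd_{\bs}|^2/2$, both geometric factors in Eq.~\eqref{moments} are $O(d^2/L^2)$. The disc has $O(L^2)$ sites, so $a$ and $\kappa$ are $O(1)$. Moreover, Taylor's theorem gives
\begin{equation*}
\bn_{\br}\cdot(\bd_{\bs}\times\bd_{\bt})=4\pi q(\br)\,(\bs-\br)\times(\bt-\br)+O(d^3/L^3).
\end{equation*}
Summing with Eq.~\eqref{decay} yields
\begin{equation}
\av{M^3}=\sum_{\br}q(\br)\,C(\br)+O(1/L).
\label{skew}
\end{equation}
Here the sums in Eq.~\eqref{spinLCM} are restricted to $2D$, which for a band insulator omits only exponentially small terms. The third moment is thus the full marker, averaged with the skyrmion density.

\section{Harper-Hofstadter-Hatsugai model}
Our example is the half-filled HHH model \cite{Hatsugai} at flux $1/2$, with hoppings of unit modulus to nearest and next-nearest neighbors and a staggered potential $\lambda$. Its Bloch Hamiltonian is $\bm v(\bk)\cdot\bm\sigma$ with \cite{IZH}
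\begin{equation*}
\bm v=(2\cos k_x,\;4\sin k_x\sin k_y,\;\lambda-2\cos k_y).
\end{equation*}
One has $C=1$ for $|\lambda|<2$ and $C=0$ for $|\lambda|>2$.

The function $|\bm v|^2$ is linear in $\sin^2k_x$. It is at least $4$ at $\sin^2k_x=0$, and it is concave in $\cos k_y$ at $\sin^2k_x=1$. For $0\le\lambda\le4$ half the band gap is therefore $\Delta=|\lambda-2|$.

For $\Delta\le1/2$, the first two components of $\bm v$ vanish linearly at $\bk_0=(\pi/2,0)$. At their only other zero in the magnetic Brillouin zone, the third component exceeds $3$. Thus $|\bm v|^2\ge c(\Delta^2+|\bk-\bk_0|^2)$ with a constant $c>0$. The derivatives of $P(\bk)=(1-\bm v\cdot\bm\sigma/|\bm v|)/2$ are $O(1/|\bm v|)$, so
\begin{equation}
\int d^2k\,\|\partial P(\bk)\|_2^2=O(\ln\Delta^{-1})
\label{log}
\end{equation}
for $\partial=\partial_{k_x},\partial_{k_y},\partial_\lambda$. Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

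\section{Counting statistics}
For free fermions the statistics give an exact integer at finite $L$. Let $\Sigma=\sum_{\br}|\br\rangle\langle\br|\otimes\bn_{\br}\cdot\bm\sigma$, $Q=1-P$, and $\eta=\|[P,\Sigma]\|=\|Q\Sigma P\|$. If $Z$ has no real zeros, define
\begin{equation}
\nu=-\frac1{4\pi}\int_0^{4\pi}d\theta\,\partial_\theta\arg Z(\theta).
\label{winding}
\end{equation}

\textit{Result 1.} (a) Let both components fill the range of an arbitrary projector $P$. If $\eta<1$, then $\nu$ is a well-defined integer and
\begin{equation}
|\kappa-\nu|\le2\eta^2a .
\label{bias}
\end{equation}
(b) Let $P$ project onto the negative energies of a spin-independent Hamiltonian $h$ with no spectrum in $(-\Delta,\Delta)$. Then
\begin{equation}
\eta\le\frac{\gamma b}{2\Delta L},\qquad b=\max_{\br}\sum_{\bs}|h_{\br\bs}|\,|\br-\bs| .
\label{eta}
\end{equation}
If $h$ is periodic and of finite range, and $L>\gamma b/2\Delta$, then $\nu=C$ on every sufficiently large torus.

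(c) The grand-canonical state of $h$ at inverse temperature $\beta$ and zero chemical potential has the same $\nu$ whenever $\eta<\tanh\beta\Delta$.

For the HHH model at $\lambda=0$ we have $b=4+4\sqrt2$ and $\Delta=2$. A texture with a radius of eight sites thus gives exactly $\nu=1$, where the first-order marker gives $0.87$.

To prove (a), let $N$ be the number of atoms per component. Let $p_1,\dots,p_{2N}$ be the eigenvalues of $P(1+\Sigma)P/2$ on the occupied space. They sum to $N$ because $\Tr P\Sigma=0$. The overlap formula for Slater determinants gives
\begin{equation}
Z(\theta)=e^{-iN\theta}\prod_j(1-p_j+p_je^{i\theta}).
\label{bernoulli}
\end{equation}
As usual for free fermions \cite{AI}, $M+N$ is a sum of independent Bernoulli variables. From $\Sigma^2=1$ we get $P-(P\Sigma P)^2=P\Sigma Q\Sigma P$, and hence $4p_j(1-p_j)\le\eta^2<1$. No factor in Eq.~\eqref{bernoulli} vanishes, and a factor winds once per period exactly when $p_j>1/2$. Thus
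\begin{equation*}
\nu=N-\#\{j:p_j>1/2\}.
\end{equation*}
This is minus half the signature of $P\Sigma P$, an index of the type introduced in Ref.~\cite{HL}.

Put $x_j=\min(p_j,1-p_j)$, and take the upper sign below when $p_j<1/2$. Then $\nu=\sum_j\pm x_j$, $a=\sum_jx_j(1-x_j)$, and $\kappa=\sum_j\pm x_j(1-x_j)(1-2x_j)$. Consequently
\begin{equation*}
|\nu-\kappa|\le\sum_jx_j^2(3-2x_j)\le8\sum_jx_j^2(1-x_j)^2\le2\eta^2a .
\end{equation*}

For (b), we use the identity
\begin{equation*}
Q\Sigma P=\int_0^\infty du\;e^{-uh}Q[h,\Sigma]Pe^{uh}.
\end{equation*}
The Schur test gives $\|[h,\Sigma]\|\le\gamma b/L$, and Eq.~\eqref{eta} follows. Now increase $L$ continuously. Since $\eta$ stays below one, $\nu$ does not change. For a large radius on a large torus, $\kappa$ is close to $\nu$ by Eq.~\eqref{bias} and close to $C$ by Eq.~\eqref{skew}. The two integers therefore coincide.

For (c), the thermal $Z(\theta)$ is proportional to $\det(1+e^{-\beta h}Y)$ with $Y=e^{i\theta\Sigma/2}$. Suppose it vanishes. Then there are unit vectors with $\psi'=Y\psi=-e^{\beta h}\psi$. Define angles in $[0,\pi/2]$ by $\sin\alpha=\|Q\psi\|$ and $\sin\alpha'=\|P\psi'\|$. The gap implies
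\begin{equation*}
\sin\alpha\le e^{-\beta\Delta}\cos\alpha',\qquad\sin\alpha'\le e^{-\beta\Delta}\cos\alpha .
\end{equation*}
Adding these gives $\tan[(\alpha+\alpha')/2]\le e^{-\beta\Delta}$, that is, $\cos(\alpha+\alpha')\ge\tanh\beta\Delta$.

The vectors $YP\psi$ and $Q\psi'$ make angles $\alpha$ and $\alpha'$ with $\psi'$. The angle between them is thus at most $\alpha+\alpha'$, and $\|QYP\|\ge\tanh\beta\Delta$. This contradicts $\|QYP\|=|\sin(\theta/2)|\,\eta$. So $Z$ has no zeros at this or any lower temperature, and its winding is that of the ground state. This completes the proof. The persistence at finite temperature resembles that of the ensemble geometric phase \cite{Bardyn}.

\section{Interactions}
With interactions there is no factorization like Eq.~\eqref{bernoulli}. The limiting distribution is nevertheless universal.

\textit{Result 2.} Assume (S) and (C), let $L$ be large, and put $E_L=(\ln L)^9/L$. There is an integer $\nu$ such that
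\begin{equation}
\kappa=\nu+O(E_L),\qquad a\ge|\nu|-O(E_L),
\label{integer}
\end{equation}
and, uniformly in $\theta$,
\begin{equation}
Z(\theta)=e^{-a(1-\cos\theta)-i\nu(\theta-\sin\theta)}+O(E_L).
\label{Zlimit}
\end{equation}
The distribution of $M$ is within $O(E_L)$ of Eq.~\eqref{law} in total variation, where a negative Poisson mean is replaced by zero. The integer $\nu$ equals the winding number~\eqref{winding}.

The proof rests on the differential equation
\begin{equation}
Z'=-\big[a\sin\theta+i\kappa(1-\cos\theta)\big]Z+O(E_L)
\label{ode}
\end{equation}
for $0\le\theta\le2\pi$. We derive it with Tikhomirov's method for weakly dependent variables \cite{Tikhomirov}. That method requires small summands, whereas $\theta m_{\br}$ is of order one. Property (S) lets us remove the large part near any chosen site.

We start from $Z'=i\sum_{\br}\av{m_{\br}e^{i\theta M}}$. Fix $\br$, abbreviate $m=m_{\br}$, and define
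\begin{equation*}
u_{\bs}=e^{-i\theta\bn_{\br}\cdot\bS_{\bs}}\,e^{i\theta\bn_{\bs}\cdot\bS_{\bs}},\qquad U=\prod_{\bs}u_{\bs}.
\end{equation*}
The first factors combine into a global rotation, which commutes with $m$ and acts trivially on a singlet. Hence
\begin{equation}
Z=\av{U},\qquad\av{me^{i\theta M}}=\av{mU}.
\end{equation}
Moreover, $u_{\br}=1$ and $\|u_{\bs}-1\|\le\pi\gamma|\bs-\br|/L$.

For $|\br|>3L/2$ the operator $U$ is supported in $D$. By (C) and Eq.~\eqref{decay}, the total contribution of these sites to $Z'$, $a$, and $\kappa$ is exponentially small in $L$. We may therefore assume $|\br|\le3L/2$.

Let $R=4\xi\ln L$ and $\varepsilon=R^3/L$. For $j=0,\dots,3$, let $B_j$ be the set of sites within distance $jR$ of $\br$. These sets lie in $2D$ for large $L$. Define
\begin{equation*}
V_j=\prod_{\bs\notin B_j}u_{\bs},\qquad F_j=\prod_{\bs\in B_j\setminus B_{j-1}}u_{\bs}-1 .
\end{equation*}
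Then $\|F_j\|=O(\varepsilon)$, and
\begin{equation*}
U=V_1+F_1V_2+F_1F_2V_3+F_1F_2F_3V_3 .
\end{equation*}
Multiply by $m$. In each of the first three terms, $V_j$ is at least $R$ away from the other factors. By (C), factorizing the expectation costs $O(R^2L^{-4})$, which is $O(\varepsilon^3)$. The last term is $O(\varepsilon^3)$ in norm. Since $\av m=0$,
\begin{equation}
\av{mU}=\av{mF_1}\av{V_2}+\av{mF_1F_2}\av{V_3}+O(\varepsilon^3).
\label{tele}
\end{equation}

We next expand the rotation near $\br$. Multiplying Pauli matrices shows that, on a spin $1/2$,
\begin{equation*}
\begin{split}
u_{\bs}&=1-\tfrac12\sin^2(\theta/2)|\bd_{\bs}|^2+\tfrac i2\,\bm w_{\bs}\cdot\bm\sigma,\\
\bm w_{\bs}&=\sin\theta\;\bd_{\bs}+(1-\cos\theta)\,\bn_{\br}\times\bd_{\bs}.
\end{split}
\end{equation*}
This is an SU(2) element near the identity, so $u_{\bs}=e^{i\bm w_{\bs}\cdot\bS_{\bs}}+O(|\bd_{\bs}|^3)$. With $W=\sum_{\bs\in B_2}\bm w_{\bs}\cdot\bS_{\bs}$ we obtain
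\begin{equation*}
G\equiv(1+F_1)(1+F_2)=1+iW-\tfrac12W^2+O(\varepsilon^3).
\end{equation*}
Here $\|W\|=O(\varepsilon)$ and $\av W=0$, so $\av{G-1}=O(\varepsilon^2)$.

Clearly $\av{V_3}=Z+O(\varepsilon)$. For $V_2$ we need one more order, which (C) provides:
\begin{equation*}
\begin{split}
Z-\av{V_2}&=\av{(G-1)V_2}=\av{(G-1)V_3}+O(\varepsilon^2)\\
&=\av{G-1}\av{V_3}+O(\varepsilon^2)=O(\varepsilon^2).
\end{split}
\end{equation*}
Also $\av{m(1+F_2)}=O(\varepsilon^3)$ by (C). Equation~\eqref{tele} thus becomes $\av{mU}=Z\av{mG}+O(\varepsilon^3)$, or
\begin{equation}
\av{mU}=Z\big[i\av{mW}-\tfrac12\av{mW^2}\big]+O(\varepsilon^3).
\label{local}
\end{equation}

The two remaining correlators follow from Eq.~\eqref{tensors}. First, $\bn_{\br}\cdot\bm w_{\bs}=\sin\theta\;\bn_{\br}\cdot\bd_{\bs}$. Second, on the plane perpendicular to $\bn_{\br}$ the linear map $\bd\mapsto\bm w$ has determinant $\sin^2\theta+(1-\cos\theta)^2=2(1-\cos\theta)$. It multiplies $\bn_{\br}\cdot(\bd_{\bs}\times\bd_{\bt})$ by this number. Comparison with Eq.~\eqref{moments} gives
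\begin{equation*}
\begin{split}
\av{mW}&=\sin\theta\,\av{mM}+O(\varepsilon^3),\\
\av{mW^2}&=2(1-\cos\theta)\av{mM^2}+O(\varepsilon^3),
\end{split}
\end{equation*}
where Eq.~\eqref{decay} bounds the terms with a site outside $B_2$. We insert this into Eq.~\eqref{local} and sum over $O(L^2)$ sites. As $L^2\varepsilon^3=O(E_L)$, Eq.~\eqref{ode} follows.

Because $Z(0)=1$ and $a=O(1)$, integrating Eq.~\eqref{ode} gives Eq.~\eqref{Zlimit} on $[0,2\pi]$ with $\kappa$ in place of $\nu$. A rotation by $2\pi$ does not depend on its axis, so $e^{2\pi iM}$ is a global rotation. By (S), $Z(2\pi)=1$ and $M$ takes integer values. Hence $e^{-2\pi i\kappa}=1+O(E_L)$, and $\kappa$ is within $O(E_L)$ of an integer $\nu$. This proves Eq.~\eqref{Zlimit}. Its leading term, which we call $Z_0$, has modulus at least $e^{-2a}$. For large $L$, $Z$ and $Z_0$ therefore have the same winding.

By Eq.~\eqref{ode}, $Z'-Z_0'$ is also $O(E_L)$. Let $f_k$ be the Fourier coefficients of $Z-Z_0$. The Cauchy-Schwarz inequality and Parseval's identity give
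\begin{equation}
\sum_k|f_k|\le2\Big[\sum_k(1+k^2)|f_k|^2\Big]^{1/2}=O(E_L).
\label{tv}
\end{equation}
With $\mu_\pm=(a\pm\nu)/2$ we can write
\begin{equation*}
Z_0=\exp\big[-i\nu\theta+\mu_+(e^{i\theta}-1)+\mu_-(e^{-i\theta}-1)\big].
\end{equation*}
If $\mu_\pm\ge0$, this is the characteristic function of Eq.~\eqref{law}, and we are done.

Otherwise, by symmetry, let $\mu_-<0<\mu_+$. The coefficient of $e^{-i(\nu+k)\theta}$ in $Z_0$ is
\begin{equation*}
e^{-a}\frac{\mu_-^k}{k!}\sum_{j\ge0}\frac{k!\,(\mu_+\mu_-)^j}{j!\,(j+k)!}.
\end{equation*}
For $k+1\ge2|\mu_+\mu_-|$ the alternating sum is at least $1/2$, so the coefficient is negative for odd $k$. By Eq.~\eqref{tv} it is within $O(E_L)$ of a probability. A fixed large odd $k$ then shows that $\mu_-$ tends to zero. For large $L$ we may thus take $k=1$, which gives $|\mu_-|=O(E_L)$. Replacing $\mu_-$ by zero changes $Z_0$ and $Z_0'$ by $O(E_L)$. This completes the proof.

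Since $\kappa$ is continuous in the state, $\nu$ is constant along any path on which (S) and (C) hold uniformly. In particular, $\nu=C$ for a band insulator with a Hubbard interaction as long as the many-body gap stays open. For weak interactions it does so uniformly in the system size \cite{DRS}. Noise whose Kraus operators depend only on the total site densities commutes with all spins and leaves the distribution of $M$ unchanged. The inequality in Eq.~\eqref{integer} is a real-space counterpart of the topological bound on the structure factor \cite{OF}.

\section{Trap and interface}
The statistics of $M$ are strictly local. Write $M=M_D+\bn_\infty\cdot\bS_{\rm out}$, where $M_D$ is the part in the disc and $\bS_{\rm out}$ is the total spin outside it. On a singlet, projecting $\bn_\infty\cdot\bS_{\rm out}$ onto the value $-y$ is the same as projecting the disc spin $\bn_\infty\cdot\bS_D$ onto $y$. Hence $M$ is distributed as the difference of two consecutive measurements on the disc, first of $\bn_\infty\cdot\bS_D$ and then of $M_D$. Edges and metallic shells of a trapped singlet enter only through the reduced state of $D$.

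Result~1(a) needs no global gap and applies in any spin-independent trap. By the Schur test, $\eta\le(\gamma/L)\max_{\br}\sum_{\bs}|\rho(\br,\bs)|\,|\br-\bs|$, where only pairs with a site in $D$ are included.

Equation~\eqref{bernoulli} also shows that the parity $\av{(-1)^M}=Z(\pi)$ has the sign $(-1)^\nu$. Suppose the texture is moved across an interface between regions with different $\nu$. Some $p_j$ must then pass through $1/2$, and the parity vanishes there. Between $C=1$ and $C=0$ it changes sign. This marks the interface without the fit or the model-dependent threshold of Ref.~\cite{IZH}.

\section{Tomography}
One shot consists of freezing the hopping, rotating $\bn_{\br}$ to the $z$ axis on every site, and recording $M=(N_\uparrow-N_\downarrow)/2$. The rotation is the same in every shot. By the Euler decomposition it can be built from local phase imprints and two uniform $\pi/2$ pulses. For two layers these are double-well operations of the kind demonstrated in Ref.~\cite{Impertro}. Only the two total atom numbers are needed.

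\textit{Result 3.} (a) Assume either the setting of Result~2, or that of Result~1(a) with $8\eta^2a\le1$. Then
\begin{equation}
\mathcal N=O\big((1+a)^3\ln\zeta^{-1}\big)
\label{shots}
\end{equation}
shots determine $\nu$ with failure probability at most $\zeta\le1/3$. The constant is absolute.

(b) For the HHH ground states at $\lambda=2\pm\Delta$ with $\Delta\le1/2$, the scheme finds $C$ with probability at least $2/3$ using
\begin{equation}
L=O\big(\Delta^{-1}\ln^{1/2}\Delta^{-1}\big),\quad\mathcal N=O(\ln^3\Delta^{-1}).
\label{upper}
\end{equation}

(c) Any measurement on $\mathcal N$ copies of a disc of radius $L\ge1$ in the infinite lattice that distinguishes these two states with probability $2/3$ requires
\begin{equation}
\mathcal NL^2\ge\frac{c}{\Delta^2\ln\Delta^{-1}},
\label{lower}
\end{equation}
with a constant $c>0$. This includes adaptive and collective measurements.

By Sec.~VI, our count is equivalent to a measurement on the disc. It thus attains the bound~\eqref{lower} up to a factor $O(\ln^5\Delta^{-1})$.

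To prove (a), note that a centered variable with cumulants $\kappa_j$ has sixth moment $\kappa_6+15\kappa_4\kappa_2+10\kappa_3^2+15\kappa_2^3$. Both Bernoulli and Poisson variables satisfy $|\kappa_3|,|\kappa_4|,|\kappa_6|\le\kappa_2$. For the distributions~\eqref{bernoulli} and \eqref{law}, the sixth moment is therefore at most $15(1+\kappa_2)^3$.

Average $M^3$ over a block of $\mathcal N_0=\lceil2000(1+a)^3\rceil$ shots and round to the nearest integer. By Chebyshev's inequality the average is within $1/4$ of its mean with probability at least $7/8$. That mean is within $1/4$ of $\nu$. In the setting of Result~2, passing from Eq.~\eqref{law} to the true distribution costs a probability $O(\mathcal N_0E_L)$, which is below $1/8$ for large $L$. Each block is thus correct with probability at least $3/4$. By Hoeffding's inequality, a majority vote over $\lceil8\ln\zeta^{-1}\rceil$ blocks gives Eq.~\eqref{shots}.

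For (b), Wick's theorem gives
\begin{equation*}
\begin{split}
a&=\frac14\sum_{\br,\bs}|\rho(\br,\bs)|^2|\bn_{\br}-\bn_{\bs}|^2\\
&\le\frac{\gamma^2}{2L^2}\sum_{\br\in D}\sum_{\bs}|\rho(\br,\bs)|^2|\br-\bs|^2 .
\end{split}
\end{equation*}
On a large torus, Parseval's identity and Eq.~\eqref{log} give $a=O(\ln\Delta^{-1})$ independently of $L$. By Eq.~\eqref{eta}, a radius as in Eq.~\eqref{upper} ensures $\eta<1$ and $8\eta^2a\le1$. Part (a) and Result~1(b) now apply.

For (c), take a square torus whose side is $2$ modulo $4$. Its momentum grid misses $\bk_0$ by half a spacing. The ground state $\Psi_\lambda$ is then smooth through $\lambda=2$, and the momentum sums obey Eq.~\eqref{log} uniformly in the size. The change of $\Psi_\lambda$ with $\lambda$ is generated by the one-body operator $A=[\partial_\lambda P,P]$.

Let $\chi$ project onto $D$. The part $A_{\rm out}=(1-\chi)A(1-\chi)$ can be undone by a unitary outside the disc, which does not affect the reduced state. The resulting path of pure states has Fubini-Study speed
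\begin{equation*}
\begin{split}
\|Q(A-A_{\rm out})P\|_2&\le\sqrt2\,\|\chi A\|_2\\
&=O\big(L\ln^{1/2}|\lambda-2|^{-1}\big).
\end{split}
\end{equation*}
Integrating from $2-\Delta$ to $2+\Delta$, we find that the two reduced states have purifications at an angle $\alpha=O(L\Delta\ln^{1/2}\Delta^{-1})$. For $\mathcal N$ copies the trace distance is at most $(1-\cos^{2\mathcal N}\alpha)^{1/2}\le\alpha\sqrt{\mathcal N}$. This bound persists as the torus grows. Success probability $2/3$ requires a trace distance of at least $1/3$, which proves Eq.~\eqref{lower}.

The shot numbers assume exact atom counting. If each atom is detected independently with probability $p$, the third moment becomes exactly $p^3\kappa$, because by rotation invariance only triples of distinct sites contribute. The variance, however, acquires a term $p(1-p)/4$ per atom.

We finally turn to a single component, as in Ref.~\cite{IZH}. Without periodicity, no fixed observable has the marker as its expectation value in all Slater determinants. Indeed, site-dependent phases leave the marker unchanged, while averaging over them reduces the state to its occupation statistics. These are the same for $\rho$ and $\rho^*$, whose markers are opposite.

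For a periodic two-band insulator, however, the sublattice can replace the second component. Let $\bm T_{\bm R}$ be the $(A,B)$ pseudospin $1/2$ of the cell $\bm R$, and let $\Omega$ be the cell area. We claim that
\begin{equation}
C=\frac{4\pi}{\Omega}\sum_{\bm R,\bm R'}(\bm R\times\bm R')\,\av{\bm T_{\bm 0}\cdot(\bm T_{\bm R}\times\bm T_{\bm R'})}_c .
\label{pseudo}
\end{equation}

To see this, let $P_1,P_2,P_3$ be the $2\times2$ blocks of $P$ for the displacements $\bm d_1=\bm R$, $\bm d_2=\bm R'-\bm R$, and $\bm d_3=-\bm R'$. Expanding in the Pauli basis verifies the identity
\begin{multline*}
\epsilon_{ijk}\Tr(\sigma^iP_1\sigma^jP_2\sigma^kP_3)\\
=2i\big[\Tr P_1\Tr P_2\Tr P_3-\Tr(P_1P_3P_2)\big].
\end{multline*}
By Eq.~\eqref{wick}, the correlator in Eq.~\eqref{pseudo} for distinct cells is
\begin{equation*}
\tfrac12\,\mathrm{Im}\big[\Tr(P_1P_3P_2)-\Tr P_1\Tr P_2\Tr P_3\big].
\end{equation*}
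The weight $\bm R\times\bm R'=\bm d_1\times\bm d_2$ is odd under $\bm d_2\leftrightarrow\bm d_3$. The product of traces therefore drops out, and the right side of Eq.~\eqref{pseudo} becomes
\begin{equation*}
-\frac{2\pi}{\Omega}\sum(\bm d_1\times\bm d_2)\,\mathrm{Im}\Tr(P_1P_2P_3).
\end{equation*}
This is the marker~\eqref{LCM} per unit area, with both orbitals placed at the cell origin, and so it equals $C$.

Each term in Eq.~\eqref{pseudo} is obtained by rotating the $(A,B)$ double wells individually and correlating the imaged imbalances. The sum converges exponentially. Nearest-neighbor double wells thus give all orders, with no coupling between distant sites.

\section{Conclusion}
Counting the spin along a skyrmion texture measures the local Chern marker to all orders in one setting. For any singlet with exponentially decaying spin correlations, the count approaches the universal distribution~\eqref{law}. For band insulators it fixes the Chern number exactly at finite radius. Near the HHH transition its cost is optimal up to logarithms.

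With interactions, $\nu$ is an invariant of the spin sector. We have identified it with the Chern number in phases connected to a band insulator, and it does not give the charge Hall conductance of a fractional state. The finite-temperature statement requires a gap in the whole sample. The shot bounds apply to singlets only, since thermal excitations broaden the count.

\end{document}
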